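\documentclass[11pt]{article}
\usepackage{a4wide,bm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\bt}{{\bm\theta}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{proof}{\noindent\textsc{Proof.}}{\hspace*{\fill}$\boxtimes$\medskip}

\begin{document}

\title{Jarn\'{\i}k's theorem on manifolds\\ for almost every inhomogeneous shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be a smooth non-degenerate submanifold of $\R^n$ of codimension $m$. Beresnevich \& Velani proved that the simultaneous inhomogeneous exponent $w_0(\vv y,\bt)$ equals $1/n$ at almost every $\vv y\in\cM$. A volume count predicts that the points with exponent $\tau$ form a set of Hausdorff dimension $(n+1)/(\tau+1)-m$, but for general $\cM$ this is known only when $\tau$ is very close to $1/n$. We prove that, for almost every shift $\bt$, the prediction is correct for all $1/n\le\tau\le 2/m$. The endpoint $2/m$ is best possible in every dimension and codimension. We also prove the corresponding zero--infinity law for Hausdorff measures. For all non-degenerate curves, and for hypersurfaces with non-zero Gaussian curvature, the law is obtained for every $0<s<\dim\cM$. Such a statement is false in the homogeneous theory. The key result is a bound, valid at all scales, for the variance with respect to $\bt$ of the number of shifted rational points near $\cM$.
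\end{abstract}

\section{Introduction}

For $\vv y,\bt\in\R^n$, the simultaneous inhomogeneous Diophantine exponent is
$$
w_0(\vv y,\bt):=\sup\big\{w\ge0:\|q\vv y+\bt\|<|q|^{-w}\text{ for infinitely many }q\in\Z\smallsetminus\{0\}\big\}.
$$
We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the integer lattice. Throughout, $\cM$ is a $C^\infty$ submanifold of $\R^n$ of dimension $d\ge1$ and codimension $m=n-d\ge1$. It is \emph{$l$-non-degenerate} at a point if the partial derivatives of orders $1,\dots,l$ of a local parameterisation span $\R^n$ there. It is \emph{non-degenerate} at the point if this holds for some $l$, and simply \emph{non-degenerate} if it is so at almost every point.

Kleinbock \& Margulis \cite{KM} proved Sprindzuk's conjecture that $w_0(\vv y,\vv 0)=1/n$ almost everywhere on a non-degenerate manifold. Their theorem was transferred to arbitrary shifts in \cite{BV}.

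\bigskip
\noindent\textbf{Theorem A (Beresnevich \& Velani)} {\it If $\cM$ is non-degenerate and $\bt\in\R^n$, then $w_0(\vv y,\bt)=1/n$ for almost all $\vv y\in\cM$.}
\bigskip

The next question is how large the exceptional sets in Theorem A are. An \emph{approximating function} is a non-increasing function $\psi:\N\to(0,\infty)$. Let
$$
\cS_n^{\bt}(\psi):=\{\vv y\in\R^n:\|q\vv y+\bt\|<\psi(q)\text{ for infinitely many }q\in\N\},
$$
and write $\cS_n^\bt(\tau)$ when $\psi(q)=q^{-\tau}$. One expects about $\delta^mQ^{d+1}$ of the points $-(\vv p+\bt)/q$ with $q\asymp Q$ to lie within $\delta/Q$ of a compact piece of $\cM$. This suggests the following version of Jarn\'{\i}k's theorem for the Hausdorff measure $\cH^s$, where $s<d$:
\begin{equation}\label{law}
\cH^s\big(\cS_n^\bt(\psi)\cap\cM\big)=
\begin{cases}
0&\text{if }\ \sum_{q=1}^\infty q^{d-s}\psi(q)^{m+s}<\infty,\\[1ex]
\infty&\text{if }\ \sum_{q=1}^\infty q^{d-s}\psi(q)^{m+s}=\infty.
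\end{cases}
\end{equation}
In particular, it suggests that
\begin{equation}\label{dim}
\dim\big(\cS_n^\bt(\tau)\cap\cM\big)=s(\tau):=\frac{n+1}{\tau+1}-m .
\end{equation}
The following problem was posed for $\bt=\vv0$ by Beresnevich \& Yang \cite{BY}.

\bigskip
\noindent\textbf{The dimension problem.} {\it Given $d$ and $m$, find the largest interval of exponents $\tau\ge1/n$ on which \eqref{dim} holds for all everywhere non-degenerate manifolds.}
\bigskip

\noindent They conjectured that the interval ends at $3/(2n-1)$ if $d=1$ and at $1/m$ if $d>1$. For general manifolds and shifts there is the following result from \cite{BD1}, which builds on \cite{BY,SST}.

\bigskip
\noindent\textbf{Theorem B (Beresnevich \& Datta)} {\it Let $\cM$ be $l$-non-degenerate at every point and put $\alpha=1/(d(2l-1)(n+1))$. Then \eqref{dim} holds for every $\bt$ provided that}
$$
\frac1n<\tau<\frac{3\alpha+1}{(2n-1)\alpha+n}\,.
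$$

\noindent This interval is shorter than $1/(d(2l-1)n^2)$. Lower bounds are known in longer ranges. The divergence half of \eqref{law} holds for curves when $s>1/2$ \cite{BVVZ}, and for analytic manifolds and $\bt=\vv0$ when $s>s(1/m)$ \cite{Ber}. For analytic manifolds the expected lower bound for the number of rational points has been proved for $\delta\gg Q^{-3/(2m+1)}$ \cite{BD2}. Sharp upper bounds for curves are given in \cite{GGO}. Both halves of \eqref{law} are known in the range $\tau<1$ for planar curves \cite{BDV,VV,BVV} and, when $\bt=\vv0$, for suitably curved hypersurfaces \cite{Ber,Hu}. The homogeneous dimension on the Veronese curve in $\R^3$ is determined in \cite{BS}.

For large $\tau$ the answer for a given shift depends on arithmetic. If $\tau>1$, then $\cS_2^{\vv0}(\tau)$ meets the circle $y_1^2+y_2^2=1$ in dimension $1/(\tau+1)$, and it meets the circle $y_1^2+y_2^2=3$ in dimension $0$ (see \cite{Ber}). Neither value agrees with \eqref{dim} for $1<\tau<2$. A general theory for large exponents must therefore leave out some shifts. Our main result is that it is enough to leave out a null set.

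\begin{theorem}\label{t1}
Let $\cM$ be a non-degenerate submanifold of $\R^n$, let $\psi$ be an approximating function and let
$$
\frac{m(d-1)}{m+2}<s<d .
$$
Then \eqref{law} holds for almost every $\bt\in\R^n$.
\end{theorem}

The lower limit is $s(2/m)$. For curves it is $0$, so that no restriction on $s$ remains. For hypersurfaces, each further principal curvature lengthens the range.

\begin{theorem}\label{t2}
Let $\cM$ be a hypersurface with at least $\kappa\ge1$ non-zero principal curvatures at some point, let $\psi$ be an approximating function and let
$$
\frac{d-\kappa}{\kappa+2}<s<d .
$$
Then \eqref{law} holds for almost every $\bt\in\R^n$.
\end{theorem}

In the case of divergence, a single null set of shifts serves for all $\psi$ and $s$. The same is true in the case of convergence if $m\ge2$ and $\cM$ is non-degenerate everywhere, or if $m=1$ and the curvature condition holds everywhere.

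To treat the two theorems together, put $\kappa=1$ in the setting of Theorem~\ref{t1} and let
$$
\tau_*:=\frac{\kappa+1}{m}\,.
$$
The range in both theorems is then $s(\tau_*)<s<d$.

\begin{corollary}\label{c1}
Let $\cM$ be as in Theorem~\ref{t1} or Theorem~\ref{t2}. For almost every $\bt$ and all $\tau\in[1/n,\tau_*]$, the sets
$$
\{\vv y\in\cM:w_0(\vv y,\bt)=\tau\}\qquad\text{and}\qquad\{\vv y\in\cM:w_0(\vv y,\bt)\ge\tau\}
$$
are non-empty and have Hausdorff dimension $s(\tau)$.
\end{corollary}

\begin{corollary}\label{c2}
For almost every $\bt$, the set of values in $[1/n,\infty]$ taken by $w_0(\cdot,\bt)$ on a given non-degenerate curve in $\R^n$ is exactly $[\frac1n,\frac2{n-1}]$. On a hypersurface whose Gaussian curvature is not identically zero it is exactly $[\frac1n,n]$.
\end{corollary}

Applied to $(x,x^2,\dots,x^n)$, Corollary~\ref{c2} gives, for almost every shift, the whole part above $1/n$ of the inhomogeneous spectrum studied in \cite[\S2.1]{BD1}.

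\medskip
\noindent\emph{Remark.} The value $\tau_*$ cannot be increased, for any $d$, $m$ and $\kappa$ as above; see \S\ref{s2}. Thus the answer to the dimension problem for almost every shift is $2/m$. Our results give no information about a prescribed shift such as $\bt=\vv0$. Also, when $d>\kappa$, they do not say for which individual manifolds \eqref{dim} continues to hold beyond $\tau_*$.
\medskip

The use of a typical shift goes back to the doubly metric theorem of Cassels \cite{Cas}, and Bugeaud \& Laurent \cite{BL} computed $w_0(\vv y,\bt)$ for fixed $\vv y$ and typical $\bt$. Our proof uses Parseval's identity in the shift, as Kendall \cite{Ken} did for lattice points in ovals. The removal of a special part of the manifold comes from \cite{BY}, and its combination with oscillatory integrals from \cite{SST}. We control the special part with the skew gradients of \cite{BKM}. For analytic manifolds, an estimate closely related to our Lemma~\ref{l3}(c) appears in \cite{BD2}.

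Counting in the flat pieces of $\cM$ one at a time cannot pass the exponent $3/(2n-1)$ on a curve, because beyond it most flat pieces should contain no point. The main new step is to add the contributions of different pieces in mean square. We show that a given frequency resonates with few pieces along any line. The slowly varying frequencies that resonate with more pieces are rarer in exactly the same proportion. This is why Theorem~\ref{t1} needs no curvature hypothesis beyond non-degeneracy.

\section{The counting function and the convergence case}\label{s2}

A \emph{patch} is a map $\vv f(\vv x)=(\vv x,\vv g(\vv x))$, where $\vv g$ takes values in $\R^m$ and is smooth on a neighbourhood of a closed dyadic cube $B_0\subset\R^d$ of side at most $1$. Up to permutations of the coordinates, $\cM$ is a countable union of sets $\vv f(B_0)$. Since $\vv f$ is bi-Lipschitz, we may work on $B_0$. The Lebesgue measure of a set $B$ is written $|B|$, and $\E$ denotes integration over $\bt\in[0,1]^n$. Implied constants may depend on the patch.

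Fix a smooth function $W\ge0$, supported in $(\frac14,2)$ and positive on $[\frac12,1]$. Fix a smooth function $\varphi\ge0$ on $\R^n$ of integral $1$, supported in $(-1,1)^n$ and positive on $[-\frac12,\frac12]^n$. Given $Q\ge2$ and $0<\delta\le1$, put
$$
N:=Q^{d+1}\delta^m,\qquad \rho:=\delta/Q,\qquad S:=\sum_q W(q/Q)\asymp Q,
$$
and define
\begin{equation}\label{Phi}
\Phi(\vv x)=\Phi^\bt_{Q,\delta}(\vv x):=\frac1{S\delta^n}\sum_{q\in\N}\sum_{\vv p\in\Z^n}W\Big(\frac qQ\Big)\,\varphi\Big(\frac{q\vv f(\vv x)+\vv p+\bt}{\delta}\Big).
\end{equation}
Note that $S\delta^n\asymp N\rho^d$. With $e(z)=e^{2\pi iz}$, Poisson summation gives
\begin{equation}\label{four}
\Phi(\vv x)=\sum_{\vv k\in\Z^n}\widehat\varphi(\delta\vv k)\,e(\vv k\cdot\bt)\,\omega(\vv k\cdot\vv f(\vv x)),\qquad
\omega(z):=\frac1S\sum_qW\Big(\frac qQ\Big)e(qz),
\end{equation}
and $\omega(z)\ll_A(1+Q\|z\|)^{-A}$ for every $A$. In particular, $\E\,\Phi(\vv x)=1$ for every $\vv x$.

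\begin{lemma}\label{l1}
Let $0\le s<d$ and suppose that the series in \eqref{law} converges. For large $Q=2^t$ let $\delta_t$ be the least power of two with $\delta_t\ge4\psi(Q/2)$, and define $N_t$, $\rho_t$ and $\Phi_t$ accordingly. Then $\sum_tN_t\rho_t^s<\infty$. Moreover, $\cH^s(\cS_n^\bt(\psi)\cap\vv f(B_0))=0$ for every $\bt$ such that
\begin{equation}\label{conv}
\sum_tN_t\rho_t^s\int_{B_0}\Phi_t<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from the monotonicity of $\psi$. Let $X_t$ be the set of $\vv x\in B_0$ with $\|q\vv f(\vv x)+\bt\|<\psi(q)$ for some $q\in[Q/2,Q]$. Each point of $X_t$ is the centre of a ball of radius $\gg\rho_t$ on which $\Phi_t\gg(N_t\rho_t^d)^{-1}$. A maximal $\rho_t$-separated subset of $X_t$ therefore has $\ll N_t\int_{B_0}\Phi_t$ elements, and the balls of radius $\rho_t$ about them cover $X_t$. So \eqref{conv} implies that $\cH^s(\limsup X_t)=0$.
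\end{proof}

Since $\E\,\Phi_t=1$, condition \eqref{conv} holds for almost every $\bt$. This proves the convergence half of Theorems~\ref{t1} and~\ref{t2}, and indeed proves it for any $\cM$. Taking rational $\tau$ and $s$, including $s=0$, we find that for almost every $\bt$ and all $\tau\ge1/n$
\begin{equation}\label{upper}
\begin{aligned}
\dim\big(\cS_n^{\pm\bt}(\tau)\cap\cM\big)\le s(\tau)&\qquad\text{if }\tau\le(d+1)/m,\\
\cS_n^{\pm\bt}(\tau)\cap\cM=\emptyset&\qquad\text{if }\tau>(d+1)/m .
\end{aligned}
\end{equation}
The shift $-\bt$ accounts for the negative $q$ in the definition of $w_0$.

We can now see that $\tau_*$ is optimal. Let $\cM=\R^{d-\kappa}\times\cM'$, where $\cM'$ is a non-degenerate curve in $\R^{m+1}$ for Theorem~\ref{t1} and a sphere in $\R^{\kappa+1}$ for Theorem~\ref{t2}. By \eqref{upper} applied to $\cM'$, for almost every $\bt$ the set $\cS_n^\bt(\tau)\cap\cM$ is empty for all $\tau>\tau_*$.

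We call a patch \emph{curved} if one of the following holds.
\begin{itemize}
\item[(I)] $m\ge2$, $\kappa=1$, and $\vv f$ is non-degenerate at every point of $B_0$.
\item[(II)] $m=1$, and some $\kappa$ of the derivatives $\partial_ig$, together with $d-\kappa$ of the coordinates $x_i$, form a bi-Lipschitz map on a neighbourhood of $B_0$.
\end{itemize}
By the inverse function theorem, (II) holds near any point with $\kappa$ non-zero principal curvatures. A non-degenerate hypersurface has such points with $\kappa=1$. Hence every manifold in Theorems~\ref{t1} and~\ref{t2} contains a curved patch. Under the hypotheses stated after Theorem~\ref{t2} it is a countable union of curved patches. It remains to prove the following statement.

\bigskip
\noindent\textbf{Theorem 1*} {\it Let $\vv f$ be a curved patch. Then almost every $\bt$ has both of the following properties.
\begin{itemize}
\item[{\rm(a)}] The law \eqref{law} holds on $\vv f(B_0)$ for all approximating functions $\psi$ and all $s(\tau_*)<s<d$.
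\item[{\rm(b)}] $\cH^{s(\tau)}\{\vv y\in\vv f(B_0):w_0(\vv y,\bt)\ge\tau\}=\infty$ for all $1/n<\tau\le\tau_*$.
\end{itemize}}
\medskip

The corollaries also follow from this. By \eqref{upper}, the subset of $\cM$ where $w_0\ge\tau$ has dimension at most $s(\tau)$, and the subset where $w_0>\tau$ is $\cH^{s(\tau)}$-null. So (b) gives Corollary~\ref{c1} for $\tau>1/n$. The case $\tau=1/n$ is Theorem A applied to a curved patch. In Corollary~\ref{c2} we have $\kappa=d$, and \eqref{upper} excludes values above $\tau_*=(d+1)/m$.

\medskip
\noindent\emph{A remark on the quantifiers.} For a fixed $\psi$ and Lebesgue measure, a statement about almost every $\bt$ can be obtained by fixing $\vv y$ and applying Fubini's theorem. That is not possible for $s<d$. The points of $\cM$ that we must find form a null set which moves with $\bt$.

\section{Proof of Theorem 1*}

Fix a curved patch and a small $\eta>0$. A pair $(Q,\delta)$ of powers of two is \emph{admissible} if $Q$ is sufficiently large and
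\begin{equation}\label{adm}
Q^{-\tau_*+\eta}\le\delta\le Q^{-1/n-\eta}.
\end{equation}
For such a pair put
$$
\delta_1:=\max\{\delta,Q^{-1}\},\qquad \ell:=(\delta_1/Q)^{1/2},\qquad
E(r):=\frac{(1+Qr)^{d-\kappa}}N+r^{d-1}\min\{r,\ell\}.
$$
Thus $Q^{-1}\le\ell\le Q^{-1/2}$. In case (I) we always have $\delta_1=\delta$.

Define $\sigma$ by $\rho^\sigma=1/N$. If $\delta=Q^{-\tau}$ then $\sigma=s(\tau)$, so $\sigma$ stays in a compact subset of $(0,d)$. There is a constant $c>0$, depending only on $\eta$ and the dimensions, such that
\begin{equation}\label{Er}
E(r)\ll Q^{-3c}r^\sigma\qquad\text{for }\ \rho Q^{\eta/4}\le r\le1 .
\end{equation}
Indeed, each term of $E(r)r^{-\sigma}$ is comparable to a piecewise power function of $r$, so it is enough to examine the endpoints and break points. At $r=\rho Q^{\eta/4}$, $r=1/Q$ and $r=1$ the first term is $\ll Q^{-\eta\sigma/4}$, $\ll\delta^\sigma$ and $\ll Q^{-m\eta}$ respectively. The second term is at most $\max\{\ell^{d-\sigma},\ell\}$.

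Next fix $\ve>0$. We write $X\lesssim Y$ for $X\ll Q^{C\ve}Y$, where $C$ is independent of $\ve$ but the implied constant may depend on $\ve$ and $\eta$. Only finitely many constants $C$ occur, and we take $\ve$ so small that every $C\ve$ is small in comparison with $\eta$ and $c$.

\subsection{Removing the special part}

We use Theorem 5.2 of \cite{KM} in the case of polynomial maps. Its hypothesis on $(C,\alpha)$-good functions is then automatic; see \cite[\S3]{BKM}.

\bigskip
\noindent\textbf{Theorem C (Kleinbock \& Margulis)} {\it Let $h:\R^a\to{\rm GL}_b(\R)$ have polynomial entries of degree at most $D$. Let $\Omega\subset\R^a$ be a product of bounded intervals and let $0<\lambda_0\le1/b$. Suppose that
$$
\sup_\Omega|h\vv v_1\wedge\dots\wedge h\vv v_j|\ge\lambda_0
$$
for all $j$ and all linearly independent $\vv v_1,\dots,\vv v_j\in\Z^b$. Then for $0<\lambda\le1$, the proportion of $\Omega$ on which $h\Z^b$ has a non-zero vector of norm less than $\lambda\lambda_0$ is $O(\lambda^\alpha)$. Here $\alpha>0$ and the implied constant depend only on $a$, $b$ and $D$.}
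\bigskip

We identify $(k_0,\vv k)\in\R^{n+1}$ with the function $F=k_0+\vv k\cdot\vv f$. In both cases (I) and (II), compactness gives an $l$ such that $\max_{|\beta|\le l}|\partial^\beta F|\gg|(k_0,\vv k)|$ throughout $B_0$. By Taylor's theorem, every sufficiently small cube $B\subset B_0$ of side $\lambda$ satisfies
\begin{equation}\label{nd}
\sup_B|F|\gg\lambda^l\,|(k_0,\vv k)| .
\end{equation}
Also, on a cube of side $O(Q^{-\ve})$, the Taylor polynomial $\tilde{\vv g}$ of $\vv g$ of degree $\lceil5/\ve\rceil$ satisfies
\begin{equation}\label{tay}
|\vv g-\tilde{\vv g}|+|\vv g'-\tilde{\vv g}'|\ll Q^{-5}.
\end{equation}

Let $Z:=\{1\}\times[0,1]^{d-1}$, with its natural probability measure. For $\vv x\in B_0$ and $\vv z\in Z$ consider the linear map
$$
R(\vv x,\vv z):F\mapsto\big(F(\vv x),\ \vv z\cdot\nabla F(\vv x),\ \partial_2F(\vv x),\dots,\partial_dF(\vv x),\ k_{d+1},\dots,k_n\big).
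$$
It has determinant $1$ and bounded entries. Given $T={\rm diag}(T_0,\dots,T_n)$, put $\Gamma:=TR(\vv x,\vv z)\Z^{n+1}$.

To describe the dual lattice, attach to $(q,\vv a,\vv b)\in\R\times\R^d\times\R^m$ the vectors
\begin{equation}\label{uw}
\vv u:=q\vv x+\vv a,\qquad\vv w:=q\vv g(\vv x)+\vv b-\vv g'(\vv x)\vv u .
\end{equation}
Then $k_0q-\vv k\cdot(\vv a,\vv b)=qF(\vv x)-\vv u\cdot\nabla F(\vv x)-\vv w\cdot(k_{d+1},\dots,k_n)$. Hence, up to the signs of the coordinates, the dual lattice $\Gamma^*$ consists of the vectors
$$
T^{-1}\big(q,\ u_1,\ u_2-z_2u_1,\dots,u_d-z_du_1,\ \vv w\big),\qquad(q,\vv a,\vv b)\in\Z^{n+1}.
$$

\begin{lemma}\label{l2}
Suppose that $\det T=1$, $T_0\ge1$, $T_2,\dots,T_n\le1$ and $Q^{-2}\le T_i\le Q^2$ for all $i$. Put $C_0:=n(l+1)^2$. For all $\vv x\in B_0$ outside a set of measure $O(Q^{-c_1})$, there is a $\vv z\in Z$ such that neither $\Gamma$ nor $\Gamma^*$ has a non-zero vector of norm less than $Q^{-C_0\ve}$. Here $c_1>0$ does not depend on $Q$ or $T$.
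\end{lemma}

\begin{proof}
Divide $B_0$ into equal cubes $B$ of side $\lambda\asymp Q^{-\ve}$. We first show that if $F_1$ and $F_2$ have orthonormal coefficient vectors, then
\begin{equation}\label{skew}
M:=\sup_B|F_1\nabla F_2-F_2\nabla F_1|\gg\lambda^{l^2+l}.
\end{equation}
By \eqref{nd} and the boundedness of $\nabla F_1$, there is a cube $B'\subset B$ of side $\asymp\lambda^l$ on which $|F_1|\gg\lambda^l$. On $B'$ we have $|\nabla(F_2/F_1)|\ll M\lambda^{-2l}$, so $|F_2-\xi F_1|\ll M\lambda^{-l}$ there for some constant $\xi$. The coefficient vector of $F_2-\xi F_1$ has norm $\gg1$. Applying \eqref{nd} to $B'$ gives $\lambda^{l^2}\ll M\lambda^{-l}$, which is \eqref{skew}.

Now let $\vv v_1,\dots,\vv v_j\in\Z^{n+1}$ be independent. We claim that
\begin{equation}\label{cov}
\sup_{B\times Z}|TR\vv v_1\wedge\dots\wedge TR\vv v_j|\gg\lambda^{l^2+l}.
\end{equation}
For $j=1$ this follows from \eqref{nd} and $T_0\ge1$. For $j\ge2$, let $F_1,\dots,F_j$ be an orthonormal basis of the span of the $\vv v_i$. Let $F_i^*$ denote the inner product with $F_i$, and let $R_0,\dots,R_n$ be the rows of $R$. The multivector $\vv v_1\wedge\dots\wedge\vv v_j$ has Euclidean norm at least $1$. So the value on it of $R_0\wedge R_1\wedge F_3^*\wedge\dots\wedge F_j^*$ has modulus at least
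$$
|\vv z\cdot(F_1\nabla F_2-F_2\nabla F_1)(\vv x)| .
$$
By \eqref{skew}, this is $\gg\lambda^{l^2+l}$ at some point of $B\times Z$. Each $F_i^*$ is a combination of $R_0,\dots,R_n$ with bounded coefficients. Hence, at that point, some $j\times j$ minor of $(R\vv v_1,\dots,R\vv v_j)$ containing rows $0$ and $1$ has modulus $\gg\lambda^{l^2+l}$. Since $T_2,\dots,T_n\le1$, the matrix $T$ multiplies this minor by at least $\det T=1$. This proves \eqref{cov}.

Let $\tilde R$ be formed from $\tilde{\vv g}$ in place of $\vv g$. It has polynomial entries and determinant $1$. By \eqref{tay}, $TR=(I+O(Q^{-1}))T\tilde R$ on $B\times Z$. Thus Theorem C applies to $T\tilde R$ with $\lambda_0\asymp\lambda^{l^2+l}$. Outside a proportion $O(\lambda^\alpha)$ of $B\times Z$, the first minimum of $\Gamma$ is therefore $\gg\lambda^{l^2+l+1}$. By Minkowski's second theorem the last minimum of $\Gamma$ is then $\ll\lambda^{-n(l^2+l+1)}$, so the first minimum of $\Gamma^*$ is $\gg\lambda^{n(l^2+l+1)}$. Summing over $B$ and applying Fubini's theorem completes the proof.
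\end{proof}

\subsection{Auxiliary lemmas}

Let $\cN(\vv x,L)$ be the number of $(q,\vv a,\vv b)\in\Z^{n+1}$ for which, in the notation \eqref{uw},
$$
|q|\le Q^{1+\ve},\qquad|\vv u|\le L,\qquad|\vv w|\le Q^\ve\delta_1 .
$$

\begin{lemma}\label{l3}
For every admissible pair there is a set $G\subset B_0$ with $|B_0\smallsetminus G|\ll Q^{-c_1}$ such that each $\vv x\in G$ has the following properties.
\begin{itemize}
\item[{\rm(a)}] $\cN(\vv x,L)\lesssim1+L^{d-1}+QL^d\delta_1^m$ for all $L>0$.
\item[{\rm(b)}] $\cN(\vv x,\delta Q^{\eta/2})=1$.
\item[{\rm(c)}] For $0<\gamma\le Q^{3\ve}$, the number of non-zero $(k_0,\vv k)\in\Z^{n+1}$ with
$$
|F(\vv x)|\le Q^{3\ve-1},\qquad|\nabla F(\vv x)|\le\gamma,\qquad|\vv k|\le Q^\ve/\delta_1
$$
is $\lesssim\gamma\big(1+(Q\delta_1^m)^{-1}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Q\delta_1^m>1$, put $L_1=L_2=(Q\delta_1^m)^{-1/d}$. Otherwise put $L_1=(Q\delta_1^m)^{-1}$ and $L_2=1$. In both cases
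$$
QL_1L_2^{d-1}\delta_1^m=1,\qquad \delta Q^\eta\le L_2\le\min\{1,L_1\},\qquad L_1\le1+(Q\delta_1^m)^{-1}\ll Q.
$$
To check the lower bound for $L_2$ in the first case, note that then $\delta_1=\delta$, so that $L_2/\delta=(Q\delta^n)^{-1/d}\ge Q^\eta$ by \eqref{adm}. Let $H:=Q^{(C_0+4)\ve}$ and
$$
T^\pm:={\rm diag}\big(QH^{\pm1},\ L_1H^{\mp(m+1)},\ \underbrace{L_2,\dots,L_2}_{d-1},\ \underbrace{\delta_1H^{\pm1},\dots,\delta_1H^{\pm1}}_m\big).
$$
Both matrices satisfy the hypotheses of Lemma~\ref{l2}. Let $G$ be the set of $\vv x$ for which its conclusion holds for both. The resulting lattices are $Q^{-C_0\ve}$-separated, so each has $\lesssim\prod(1+X_i)$ points in a box with sides $X_i$.

For (a) and (b) use $\Gamma^*$ with $T=T^+$. We obtain $\cN(\vv x,L)\lesssim(1+L/L_1)(1+L/L_2)^{d-1}$, which gives (a) in both cases. If $L=\delta Q^{\eta/2}$, then every vector counted has norm at most $\max\{Q^\ve/H,\,2Q^{-\eta/2}H^{m+1}\}<Q^{-C_0\ve}$ in $\Gamma^*$. It is therefore zero, which gives (b).

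For (c) use $\Gamma$ with $T=T^-$. In each vector counted, coordinate $0$ and the last $m$ coordinates are smaller than $Q^{-C_0\ve}$. Coordinates $1,\dots,d$ are $\lesssim\gamma L_1$, and coordinates $2,\dots,d$ are also $\lesssim1$. So there are $\lesssim1+\gamma L_1$ such vectors, and there are none unless $1\lesssim\gamma L_1$. Their number is therefore $\lesssim\gamma L_1$.
\end{proof}

At small scales this controls $\Phi$ for every shift.

\begin{lemma}\label{l4}
Let $\vv x\in G$, $\bt\in\R^n$ and $0<r\le2\ell$. Then $\int_{B(\vv x,r)}\Phi\lesssim E(r)$. If $r\le2\rho Q^{\eta/4}$, then
$$
\int_{B(\vv x,r)}\Phi\ll N^{-1}\min\{1,r/\rho\}^d .
$$
\end{lemma}

\begin{proof}
Each term of \eqref{Phi} is $\ll(N\rho^d)^{-1}$ and is supported in a cube of side $O(\rho)$. It contributes $\ll N^{-1}\min\{1,r/\rho\}^d$ to the integral.

Suppose that the term $(q,\vv p)$ is non-zero at some $\vv x'\in B(\vv x,r)$. For the real vector $(q,\vv p+\bt)$, the quantities \eqref{uw} satisfy
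$$
\vv u=q(\vv x-\vv x')+O(\delta),\qquad
\vv w=q\big(\vv g(\vv x)-\vv g(\vv x')-\vv g'(\vv x)(\vv x-\vv x')\big)+O(\delta).
$$
Thus $|\vv u|\ll Qr+\delta$ and $|\vv w|\ll Q\ell^2+\delta\ll\delta_1$. The difference of two such vectors is integral, so the number of contributing terms is at most $\cN(\vv x,L)$ for some $L\ll Qr+\delta$.

The second assertion now follows from Lemma~\ref{l3}(b). By Lemma~\ref{l3}(a), the integral is in any event
$$
\lesssim N^{-1}\big(1+(Qr)^{d-1}+(Qr)^dQ\delta_1^m\big).
$$
In case (I) this is $\ll E(r)$. In case (II) with $\delta\ge1/Q$, the middle term is bounded by the sum of the other two, and we obtain $N^{-1}+r^d\ll E(r)$. In case (II) with $\delta<1/Q$, we have $Q\delta_1=1$ and $Qr\le2$, and we obtain $N^{-1}\le E(r)$.
\end{proof}

\subsection{The low and high frequencies}

Fix a smooth function $h_0\ge0$ supported in $[-1,1]^d$ whose integer translates sum to $1$. A \emph{cell} is a cube $J=\ell(\vv j+[-1,1]^d)$ with $\vv j\in\Z^d$, and we put $h_J(\vv x):=h_0(\vv x/\ell-\vv j)$. A cell is \emph{good} if it meets $G$. The following variance bound is the heart of the proof.

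\begin{lemma}\label{l5}
Let $\ell\le r\le1$, let $\cJ$ be a set of good cells lying in a cube of side $5r$, and let $h=\sum_{J\in\cJ}h_J$. Then
$$
\E\,\Big|\int h\,(\Phi-1)\Big|^2\lesssim r^dE(r).
$$
\end{lemma}

\begin{proof}
Put $I(\vv k,J):=\int h_J(\vv x)\,\omega(\vv k\cdot\vv f(\vv x))\,d\vv x$, so that $|I(\vv k,J)|\ll\ell^d$. By \eqref{four} and Parseval's identity, the left-hand side equals
\begin{equation}\label{par}
\sum_{\vv k\ne\vv0}|\widehat\varphi(\delta\vv k)|^2\,\Big|\sum_{J\in\cJ}I(\vv k,J)\Big|^2 .
\end{equation}
Call a quantity \emph{negligible} if it is $O_A(Q^{-A})$ for every $A$. The total contribution of the frequencies $|\vv k|>Q^\ve/\delta$ is negligible. There remain $Q^{O(1)}$ pairs $(\vv k,J)$, so those with negligible $I(\vv k,J)$ may be discarded.

Suppose that $X\ge\max\{|\vv k|,1/\delta_1\}$. Then $I(\vv k,J)$ is negligible unless
\begin{equation}\label{stat}
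\sup_J|\nabla(\vv k\cdot\vv f)|\le Q^\ve X\ell .
\end{equation}
Indeed, expand $\omega$ and rescale $J$ to unit size. For each $q\asymp Q$, the derivatives of order at least two of the phase $q\vv k\cdot\vv f$ are then $O(QX\ell^2)=O(X\delta_1)$. If \eqref{stat} fails, some first derivative has modulus $\gg Q^\ve X\delta_1\ge Q^\ve$ on the whole cell. Repeated integration by parts gives the claim.

\medskip
\noindent\textbf{The low frequencies:} $0<|\vv k|\le Q^\ve/\delta_1$. Take $X=Q^\ve/\delta_1$. The right-hand side of \eqref{stat} is $Q^{2\ve}/(Q\ell)\le Q^{2\ve}$, so we may assume that $\vv k\cdot\vv f$ varies by $O(Q^{2\ve-1})$ on $J$. By the decay of $\omega$, we may also assume that $\|\vv k\cdot\vv f\|\le Q^{\ve-1}$ somewhere on $J$. Thus we need only consider pairs for which there is a $k_0\in\Z$ such that $F=k_0+\vv k\cdot\vv f$ satisfies
$$
|F|\le Q^{3\ve-1}\quad\text{and}\quad|\nabla F|\le Q^{2\ve}\qquad\text{throughout }J.
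$$
The \emph{level} of such a pair is the least power of two $\gamma$ with $\gamma\ge\max\{1/Q,\,\sup_J|\nabla F|\}$. There are $O(\log Q)$ levels. Let $n_\gamma(\vv k)$ be the number of $J\in\cJ$ for which $(\vv k,J)$ has level $\gamma$.

There are $\ll(r/\ell)^d$ cells in $\cJ$, and each contains a point of $G$. Lemma~\ref{l3}(c), applied at these points, gives
\begin{equation}\label{first}
\sum_{\vv k}\ell^d\,n_\gamma(\vv k)\lesssim r^d\,\gamma\,\Big(1+\frac1{Q\delta_1^m}\Big).
\end{equation}
We claim that, for each $\vv k$,
\begin{equation}\label{second}
\ell^d\,n_\gamma(\vv k)\lesssim\frac{r^{d-1}}{Q\gamma}\,.
\end{equation}
This is trivial for $\gamma=1/Q$, so let $\gamma\ge2/Q$. At the cost of a factor $O(Q^{d\ve})$, we may assume that all the cells lie in one cube of side $O(Q^{-\ve})$. By \eqref{tay}, on this cube $\vv k\cdot\vv f$ is within $O(Q^{-3})$, in the $C^1$ norm, of a polynomial $P$ of bounded degree.

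On each cell $J$ counted by $n_\gamma(\vv k)$ we have $\gamma/4\le\sup_J|\nabla P|\le2\gamma$. Since the degree is bounded, the second derivatives of $P$ are $O(\gamma/\ell)$ on $J$. Hence for some $i$ the inequalities
\begin{equation}\label{slab}
\gamma/8\le|\partial_iP|\le2\gamma,\qquad\|P\|\le2Q^{3\ve-1}
\end{equation}
hold on a subset of $J$ of measure $\gg\ell^d$.

Consider a segment of length $O(1)$ parallel to the $i$th axis. On it the first condition in \eqref{slab} defines $O(1)$ intervals. On each of these $P$ is monotonic and comes within $1$ of $O(1+\gamma)\lesssim1$ integers. Each such integer accounts for a set of length $\lesssim1/(Q\gamma)$ on which \eqref{slab} holds. Now integrate over the other $d-1$ coordinates, which range over a cube of side $5r$, and sum over $i$. Since the cells have bounded overlap, this proves \eqref{second}.

The level cancels in the product of \eqref{first} and \eqref{second}. By the Cauchy--Schwarz inequality over the levels, the low frequencies contribute
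$$
\lesssim\max_\gamma\sum_{\vv k}\big(\ell^dn_\gamma(\vv k)\big)^2\lesssim r^d\Big(\frac{r^{d-1}}Q+\frac{r^{d-1}}{Q^2\delta_1^m}\Big)
$$
to \eqref{par}. The first term in the last bracket is at most $\ell r^{d-1}$. The second equals $(Qr)^{d-1}/N$ in case (I), and is at most the first in case (II). So the contribution is $\lesssim r^dE(r)$.

\medskip
\noindent\textbf{The high frequencies:} $Q^\ve/\delta_1<|\vv k|\le Q^\ve/\delta$. These occur only in case (II) with $\delta<1/Q$. Then $\ell=1/Q$ and $N<Q^d$. Take $X=|\vv k|$. Condition \eqref{stat} forces $|k_n|\gg|\vv k|$ and
$$
|\partial_ig+k_i/k_n|\ll Q^{\ve-1}\qquad\text{on }J\qquad(1\le i\le d).
$$
By (II), for given $\vv k$ these inequalities confine $J$ to a set of measure $\lesssim Q^{-\kappa}r^{d-\kappa}$. This leaves $\lesssim(Qr)^{d-\kappa}$ cells. By the Cauchy--Schwarz inequality and a second use of Parseval's identity, the high frequencies contribute
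$$
\lesssim(Qr)^{d-\kappa}\sum_{J\in\cJ}\sum_{\vv k\in\Z^n}|\widehat\varphi(\delta\vv k)I(\vv k,J)|^2=(Qr)^{d-\kappa}\sum_{J\in\cJ}\E\Big(\int h_J\Phi\Big)^2 .
$$
Since $J$ is good, Lemma~\ref{l4} gives $0\le\int h_J\Phi\lesssim E(2\ell)\ll1/N$ for every $\bt$. Also $\sum_J\E\int h_J\Phi=\int h\ll r^d$. The contribution is therefore $\lesssim r^d(Qr)^{d-\kappa}/N\le r^dE(r)$.
\end{proof}

\subsection{The light and heavy cubes}

We now discard the cubes on which $\Phi$ has too much mass. It is important that the resulting bound \eqref{frost} involves no factor $Q^{C\ve}$.

\begin{lemma}\label{l6}
For almost every $\bt$ one can attach to each admissible pair $(Q,\delta)$ a measure $\nu$ on $B_0$, with density at most $\Phi$, so that the following hold.
\begin{itemize}
\item[{\rm(a)}] For every dyadic cube $B\subset B_0$, both $\nu(B)$ and $\int_B\Phi$ tend to $|B|$ as $Q\to\infty$, uniformly in $\delta$.
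\item[{\rm(b)}] For every $\vv x$,
\begin{equation}\label{frost}
\nu(B(\vv x,r))\ll\begin{cases}N^{-1}(r/\rho)^d&\text{if }0<r\le\rho,\\[.5ex]
N^{-1}+r^d+Q^{-c}r^\sigma&\text{if }\rho\le r\le1.\end{cases}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For a dyadic cube $\Delta\subset B_0$ of side $r\ge\ell$, let $h_\Delta$ be the sum of the $h_J$ over the good cells that meet $\Delta$. Then $0\le h_\Delta\le1$, $h_\Delta=1$ on $G\cap\Delta$, and $\int h_\Delta\ll r^d$. Put $D_\Delta:=\int h_\Delta(\Phi-1)$. Call $\Delta$ \emph{heavy} if
$$
D_\Delta\ge r^d+Q^{-c}r^\sigma,
$$
and \emph{light} otherwise. Let $\nu$ be the restriction of $\Phi(\vv x)\,d\vv x$ to the points of $G$ that lie in no heavy cube.

A heavy cube satisfies $\int_{G\cap\Delta}\Phi\ll D_\Delta\le Q^cr^{-\sigma}D_\Delta^2$. There are at most $r^{-d}$ cubes of side $r$. By Lemma~\ref{l5} and \eqref{Er}, the expected mass on $G$ of the heavy ones is
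$$
\lesssim Q^cr^{-\sigma}E(r)\ll Q^{-2c}.
$$
There are $O(\log Q)$ values of $r$, and $\E\int_{B_0\smallsetminus G}\Phi=|B_0\smallsetminus G|$. Hence
\begin{equation}\label{lost}
\E\Big(\int_{B_0}\Phi-\nu(B_0)\Big)\ll Q^{-c}+Q^{-c_1}.
\end{equation}
For a fixed dyadic cube $B$ and large $Q$, the same two results give
\begin{equation}\label{mean}
\E\Big|\int_B\Phi-|B|\Big|\le\E|D_B|+2\int|\vv 1_B-h_B|\ll Q^{-c}+Q^{-c_1}+\ell .
\end{equation}
For $Q=2^t$ there are $O(t)$ admissible values of $\delta$. So the right-hand sides of \eqref{lost} and \eqref{mean} are summable over all admissible pairs. As there are countably many dyadic cubes, (a) holds for almost every $\bt$.

We turn to (b). A heavy cube has $\nu$-measure zero, and a light cube of side $r$ has $\nu$-measure $\ll r^d+Q^{-c}r^\sigma$. This gives \eqref{frost} for $r\ge\ell$. If $r<\ell$, we may assume that the ball meets $G$. It is then contained in a ball of radius $2r$ centred in $G$. For $r\le\rho Q^{\eta/4}$ we use the second assertion of Lemma~\ref{l4}. For larger $r$ we use the first assertion together with \eqref{Er}.
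\end{proof}

\subsection{The finale}

Let $0\le s<d$. Call a relatively open set $\cA\subset B_0$ \emph{$s$-large} if there is a constant $C$ with the following property. For every dyadic cube $B\subset B_0$ and every $\xi>0$, there is a measure $\mu_B$ of bounded density and total mass $|B|$, concentrated on $\cA\cap B$, such that
$$
\mu_B(\Delta)\le Cr^d+\xi r^s\qquad\text{for all dyadic cubes }\Delta\subset B_0\text{ of side }r.
$$
An $s$-large set is $s'$-large for $0\le s'\le s$. The next lemma is a Cantor set construction of a familiar kind; compare \cite{MTP}.

\begin{lemma}\label{l7}
If $\cA_1,\cA_2,\dots$ are $s$-large, then $\cH^s(\bigcap_j\cA_j)=\infty$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and choose $r_0>0$ with $r_0^{d-s}\le\lambda$. We construct sets $K_j$, each a finite union of closed dyadic cubes, and measures $\mu_j$ of bounded density on $K_j$, such that
\begin{equation}\label{ind}
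\mu_j(\Delta)\le\lambda r^s\qquad\text{for all dyadic cubes $\Delta$ of side }r\le r_0 .
\end{equation}
We start with Lebesgue measure on $K_0=B_0$.

Suppose that $\mu_j$ has density at most $D$, and let $C$ be the constant of $\cA_{j+1}$. Divide $K_j$ into dyadic cubes $B$ of a common side $r_1$, so small that $CDr_1^{d-s}\le\lambda/2$. On each $B$ replace $\mu_j$ by $\mu_j(B)|B|^{-1}\mu_B$, where $\mu_B$ is the measure provided by $\cA_{j+1}$ with $\xi=\lambda/(2D)$. Dyadic cubes of side at least $r_1$ keep their mass. A dyadic cube of side $r<r_1$ receives mass at most $D(Cr^d+\xi r^s)\le\lambda r^s$. So \eqref{ind} is preserved. Since $\cA_{j+1}$ is open, we can restrict the new measure to a finite union $K_{j+1}\subset K_j\cap\cA_{j+1}$ of closed dyadic cubes while losing mass at most $2^{-j-2}|B_0|$. This defines $\mu_{j+1}$.

A weak limit point of the $\mu_j$ has mass at least $|B_0|/2$ and is supported on $\bigcap K_j\subset\bigcap\cA_j$. It gives mass $\ll\lambda r^s$ to every sufficiently small ball of radius $r$. By the mass distribution principle, $\cH^s(\bigcap\cA_j)\gg|B_0|/\lambda$. Now let $\lambda\to0$.
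\end{proof}

Fix a shift $\bt$ for which Lemma~\ref{l6} holds along a sequence of values of $\eta$ tending to $0$. Almost every $\bt$ is of this kind, and we show that it has both properties in Theorem 1*. Let $\psi$ be an approximating function and let $s=s(\tau)$ with $1/n<\tau<\tau_*$. Thus
\begin{equation}\label{st}
\tau(m+s)=d+1-s .
\end{equation}
Choose $\eta$ from the sequence so that $1/n+\eta<\tau<\tau_*-\eta$.

\medskip
\noindent\textbf{The convergence case.} By \eqref{st}, the series still converges if we replace $\psi(q)$ by $\max\{\psi(q),\,q^{-\tau}(\log2q)^{-2}\}$. Convergence and monotonicity also give $\psi(q)\ll q^{-\tau}$. The pairs $(2^t,\delta_t)$ of Lemma~\ref{l1} are therefore admissible for large $t$. By Lemma~\ref{l6}(a), the integrals $\int_{B_0}\Phi_t$ are bounded. So \eqref{conv} holds, and Lemma~\ref{l1} applies.

\medskip
\noindent\textbf{The divergence case.} We show that for every $j$ the set
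$$
\cA(\psi,j):=\{\vv x\in B_0:\|q\vv f(\vv x)+\bt\|<\psi(q)\text{ for some }q\ge j\}
$$
is $s$-large. For $Q=2^t$ let $\delta_t$ be the largest power of two not exceeding $\min\{\psi(2Q),Q^{-\tau}\}$. By \eqref{st},
$$
a_t:=N_t\rho_t^s=(Q^\tau\delta_t)^{m+s}\asymp\min\{1,\ Q^{d+1-s}\psi(2Q)^{m+s}\}.
$$
Hence $a_t\le1$ and $\sum a_t=\infty$. Discard all $t$ with $a_t<t^{-2}$. The sum still diverges, and $\delta_t=Q^{-\tau+o(1)}$ for the remaining $t$. These pairs are therefore admissible for large $t$. Let $\nu_t$ be the measures given by Lemma~\ref{l6}. By \eqref{Phi}, $\nu_t$ is concentrated on $\cA(\psi,j)$ as soon as $Q\ge4j$.

We have $\rho_t^{\sigma-s}=1/a_t\ge1$, so $a_tr^\sigma\le r^s$ for $\rho_t\le r\le1$. Thus \eqref{frost} gives
$$
a_t\,\nu_t(B(\vv x,r))\ll a_tr^d+2^{-ct}r^s+\rho_t^s\min\{1,r/\rho_t\}^d\qquad(0<r\le1).
$$
Since $\rho_{t+1}\le\rho_t/2$ and $0<s<d$, the sum of the last term over all $t$ is $O(r^s)$. For a finite set $\mathcal T$ of the remaining indices put
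$$
A:=\sum_{t\in\mathcal T}a_t,\qquad\mu:=\frac1A\sum_{t\in\mathcal T}a_t\nu_t .
$$
Then $\mu$ has bounded density and
$$
\mu(B(\vv x,r))\ll r^d+r^s/A,
$$
with an implied constant independent of $\mathcal T$.

Given a dyadic cube $B$, Lemma~\ref{l6}(a) shows that $\mu(B)\ge|B|/2$ once $\min\mathcal T$ is large enough. Subject to this condition, $A$ can be made arbitrarily large. Restricting $\mu$ to $B$ and normalising, we see that $\cA(\psi,j)$ is $s$-large. The intersection of these sets over $j$ is $B_0\cap\vv f^{-1}(\cS_n^\bt(\psi))$, so Lemma~\ref{l7} completes the proof of (a).

\medskip
Finally, let $1/n<\tau\le\tau_*$ and choose $\tau_j\in(1/n,\tau)$ increasing to $\tau$. For $\psi_j(q)=q^{-\tau_j}$ and $s=s(\tau_j)$, the series in \eqref{law} is $\sum1/q$. By the divergence case, $\cA(\psi_j,j)$ is $s(\tau_j)$-large, and hence $s(\tau)$-large. Every $\vv x\in\bigcap_j\cA(\psi_j,j)$ satisfies $w_0(\vv f(\vv x),\bt)\ge\tau$. Lemma~\ref{l7} now gives (b), and Theorem 1* is proved.
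\hspace*{\fill}$\boxtimes$

\end{document}
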